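\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}\,}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Abar}{\overline{\mathcal{A}}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{A short proof of the multidimensional\\ Hungarian approximation\\
for smooth distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} G\"otze and Zaitsev proved a Koml\'os--Major--Tusn\'ady
inequality for independent random vectors with smooth distributions, in which the
error is proportional to a parameter $\tau$ measuring the distance from the Gaussian
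law. We give a short self-contained proof. The conditional quantile inequality, which
they import from earlier work, is derived from one Fourier estimate used at two saddle
points. The summation over dyadic scales is reduced to Bernstein's inequality for linear
forms. The proof does not need $\tau$ to be small, and for $2^N$ summands in $\R^d$ it
replaces the term $N\log^*d$ in their bound by $N+\log d$.

\bigskip\hrule

\section{Introduction}

This note gives a simpler proof of the main theorem of G\"otze and Zaitsev (2001),
cited below as GZ. That theorem extends the strong approximation of Koml\'os, Major and
Tusn\'ady (KMT) to random vectors whose distributions are smooth and nearly Gaussian.

We write $\Law(\xi)$ and $\cov\xi$ for the law and the covariance operator of $\xi$,
and $\widehat F$ for the characteristic function of $F$. The identity operator in $\R^d$
is $\mathbf I_d$, the standard basis is $e_1,\dots,e_d$, and $\Phi$ is the standard normal
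distribution function. The Euclidean norm, and the operator norm it induces, are
$\|\cdot\|$; the maximum norm is $|\cdot|$. Put $\log^*b=\max\{1,\log b\}$. All constants
$c,c_1,c_2,\dots$, and all constants implied by $O(\cdot)$, are positive and absolute. The
value of $c$ may change from one occurrence to the next.

Following Zaitsev (1986), a distribution $F$ on $\R^d$ with covariance operator
$\mathbf D$ is said to belong to $\A_d(\tau)$ if
$\varphi(z)=\log\int e^{\ip zx}F\{dx\}$, $\varphi(0)=0$, is defined and analytic in the
complex ball $\|z\|\tau<1$, and its directional derivatives there satisfy
\begin{equation}\label{class}
|d_ud_v^2\varphi(z)|\le\tau\,\|u\|\,\ip{\mathbf Dv}v,\qquad u,v\in\R^d .
\end{equation}
For $\tau=0$ these are the Gaussian laws. In that case there is nothing to approximate,
so we take $\tau>0$.

Let $\xi_1,\xi_2,\dots$ be independent, with $\E\xi_k=0$ and $\cov\xi_k=\mathbf I_d$. By a
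\emph{construction} we mean independent vectors $X_k$ with $\Law(X_k)=\Law(\xi_k)$ and
independent standard Gaussian vectors $Y_k$, all defined on one probability space. Its
error is
\[
\Delta(n)=\max_{1\le r\le n}\Bigl|\sum_{k=1}^r(X_k-Y_k)\Bigr| .
\]
Theorem 2.1 of GZ states that if the dyadic block sums satisfy certain smoothness
conditions, recalled in Section 2, and if $\tau d^{3/2}$ is less than an absolute constant,
then some construction satisfies
\begin{equation}\label{GZ}
\E\exp\Bigl(\frac{c\,\Delta(2^N)}{\tau d^{3/2}}\Bigr)\le\exp(c'N\log^*d)
\end{equation}
with absolute $c,c'>0$. We prove this under the same smoothness conditions, for every
$\tau>0$, and with $d\,e^{5N}$ on the right. Whether the smoothness conditions can be
dropped, a question raised in GZ, is not addressed here.

The logarithmic rate is due to KMT (1975--76) for i.i.d.\ real summands. Sakhanenko
(1984) treated non-identical distributions, and Einmahl (1989) and Zaitsev (1998) treated
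vectors. In Zaitsev's theorem no smoothness is assumed, but $\tau\ge1$. Chatterjee (2012),
Bhattacharjee and Goldstein (2016) and Krishnapur (2020) found other proofs of the KMT
theorem for special one-dimensional walks. Zaitsev (2025) bounded transport distances
between a single law in $\A_1(\tau)$ and the Gaussian law. These alternative arguments do
not cover \eqref{GZ}, and we know of no proof of it other than that of GZ.

That proof has two parts, and we shorten both.

The first part is an inequality for quantiles of conditional distributions (GZ,
Lemma~3.4). It is quoted from Zaitsev (1995, 1996), where it is proved together with
finer estimates and is stated under stronger conditions. We prove what is needed of it in
Lemmas \ref{local} and \ref{quantile}. The permitted error is large enough that each
conjugate distribution can be compared with a translate of the \emph{standard} Gaussian
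law, uniformly in space. Hence no determinants, expansions or conditional moments appear.
Moving the saddle point by one unit makes the uniform error integrable, and this gives the
conditional tail directly.

The second part adds up the errors made at different scales. In GZ it uses a maximal
inequality, a division into three cases, a decomposition into independent blocks and
exponential moments of truncated squares. We observe instead that the Haar coefficients
along a chain of nested blocks form a single isotropic vector, whose squared norm controls
the total error along the chain. The only tail bound required is then Bernstein's
inequality for linear forms.

Several ingredients are classical. The coupling is the dyadic scheme of KMT in the
multivariate form of Einmahl (1989), which rests on the transformation of Rosenblatt
(1952); we read it from the $X_k$ to the $Y_k$. The expansion of a partial sum over nested
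blocks is standard, cf.\ Massart (1989). As in GZ, we discard the blocks shorter than a
length that depends on the deviation considered, and \eqref{chain} below plays the part of
their inequality (3.57). Conjugate distributions go back to Cram\'er and are used in all
the papers on the dyadic scheme for general summands cited above. Approximating a
conditional law by means of two saddle points is the method of Barndorff-Nielsen and Cox
(1979) and Skovgaard (1987). For the passage from tail ratios to quantiles, see the survey
of Mason and Zhou (2012).

The gain in the dimension removes the factor $\log^*d$ from the almost sure bound of GZ
(Theorem 1.4) whenever the conditions of the main theorem hold.

\begin{theorem}\label{as}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ and satisfy the conditions of Theorem~{\rm\ref{main}}
for all $N$, with the same $\tau$. Then there is a construction for which
\[
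\limsup_{n\to\infty}\frac{\Delta(n)}{\log n}\le c\,\tau d^{3/2}\qquad\text{almost surely.}
\]
\end{theorem}

Section 2 contains the statement of the main theorem and the coupling. The theorem is
proved in Section 3, and Theorem \ref{as} in Section 4.

\section{The main result}

For $F\in\A_d(\tau)$ and $h\in\R^d$ with $\|h\|\tau<1$, the conjugate distribution is
$F_h\{dx\}=e^{\ip hx-\varphi(h)}F\{dx\}$. Its characteristic function is
$\widehat F_h(t)=e^{\varphi(h+it)-\varphi(h)}$. Let $\sigma^2>0$ be the least eigenvalue of
$\mathbf D$. The class $\Abar_d(\tau,4)$ of GZ consists of those $F\in\A_d(\tau)$ for
which
\begin{equation}\label{smooth}
\int_{4\|t\|\tau d\ge1}|\widehat F_h(t)|\,dt\le
\frac{(2\pi)^{d/2}\,\tau d^{3/2}}{\sigma\,(\det\mathbf D)^{1/2}}
\qquad\text{whenever }\|h\|\tau<1 .
\end{equation}
Such an $F$ has an integrable characteristic function, and so a continuous density. A
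change of variables shows that multiplying a random vector by $\lambda>0$ takes its law
from $\Abar_d(\tau,4)$ to $\Abar_d(\lambda\tau,4)$.

\medskip
\noindent{\bf The dyadic scheme.} Let $N\ge1$. A \emph{block} is a set
$I=\{l2^n+1,\dots,(l+1)2^n\}$ with $1\le n\le N$ and $0\le l<2^{N-n}$. It has length
$n_I=2^n$, left half $I'$ and right half $I''$. The largest block is
$I_0=\{1,\dots,2^N\}$. Put
\[
\mathbf U_I=\Bigl(\sum_{k\in I}\xi_k,\ \sum_{k\in I'}\xi_k-\sum_{k\in I''}\xi_k\Bigr)
\in\R^{2d}.
\]
A superscript $j$ on a vector will denote the vector of its first $j$ coordinates.

\begin{theorem}\label{main}
Let $\tau>0$, and let $\xi_1,\dots,\xi_{2^N}$ be independent vectors in $\R^d$ with
$\E\xi_k=0$ and $\cov\xi_k=\mathbf I_d$. Suppose that
\begin{align}
\Law(\mathbf U_I^j)&\in\Abar_j(\tau,4)\qquad\text{for all blocks $I$ and }d\le j\le2d,
\label{H1}\\
\Law(\mathbf U_{I_0}^j)&\in\Abar_j(\tau,4)\qquad\text{for }1\le j\le2d.\label{H2}
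\end{align}
Then there is a construction such that
\begin{equation}\label{tail}
\Pr\{\Delta(2^N)>c_1\tau d^{3/2}\,t\}\le10^{N+1}d\,e^{-t},\qquad t\ge0,
\end{equation}
and
\begin{equation}\label{moment}
\E\exp\Bigl(\frac{\Delta(2^N)}{2c_1\tau d^{3/2}}\Bigr)\le d\,e^{5N}\le\exp(6N\log^*d).
\end{equation}
\end{theorem}

Conditions \eqref{H1} and \eqref{H2} are (2.18) and (2.19) of GZ, and \eqref{moment}
contains their conclusion (2.21). Examples satisfying the conditions are given in their
Section 4. From now on the conditions are assumed to hold.

To describe the coupling, normalize:
\[
W_I=(u_I,v_I)=n_I^{-1/2}\,\mathbf U_I,\qquad u_I,v_I\in\R^d,\qquad
\chi_I=n_I^{-1/2}(\mathbf 1_{I'}-\mathbf 1_{I''}).
\]
Add one more index $*$, regarded as containing every $k$, and set
\[
n_*=2^N,\qquad W_*=v_*=u_{I_0},\qquad\chi_*=2^{-N/2}\,\mathbf 1_{I_0}.
\]
An \emph{index} is a block or $*$. The functions $\chi_I$ form the orthonormal Haar basis
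on $I_0$, and $v_I=\sum_k\chi_I(k)\,\xi_k$ for every index $I$.

Call a vector in $\R^j$ \emph{$\theta$-regular} if it has mean zero, covariance operator
$\mathbf I_j$ and a law in $\Abar_j(\theta,4)$. Each coordinate of $v_I$ is the last
coordinate of some $W_I^j$, where $d<j\le2d$ for a block and $1\le j\le d$ for $I=*$. By
\eqref{H1} and \eqref{H2}, for these $j$,
\begin{equation}\label{regular}
W_I^j\ \text{ and (if $j>1$) }\ W_I^{j-1}\ \text{ are $\theta_I$-regular,}\qquad
\theta_I=\tau\,n_I^{-1/2}.
\end{equation}

For a vector $W=(W',V)\in\R^{j-1}\times\R$ with a density, define the \emph{normal score}
of its last coordinate by
\[
Z=\Phi^{-1}\bigl(F(V\mid W')\bigr),\qquad F(y\mid x)=\Pr\{V\le y\mid W'=x\}.
\]
For $j=1$ there is no conditioning. Let $z_I\in\R^d$ be obtained from $v_I$ by replacing
each coordinate with its normal score in the corresponding vector $W_I^j$. Put
\begin{equation}\label{coupling}
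X_k=\xi_k,\qquad Y_k=\sum_I\chi_I(k)\,z_I,\qquad1\le k\le2^N .
\end{equation}

\begin{lemma}
The vectors $Y_k$ are independent and standard Gaussian.
\end{lemma}

\begin{proof}
List the coordinates of $v_*$, and then those of the $v_I$ in order of decreasing block
length. Fix a block $I$. Knowing $v_*$ and the $v_J$ for all blocks longer than $I$ is the
same as knowing the $u_J$ for all blocks of length $n_I$. The vectors $W_J$ of the blocks
of this length are independent. Therefore the conditional law of a coordinate of $v_I$,
given all earlier entries of the list, is its conditional law given the earlier
coordinates of $W_I$. For $I=*$ this is trivially so. These conditional laws are
continuous. Hence each normal score is standard normal and independent of the earlier
entries, and in particular of the earlier scores. Finally, the map from $(z_I)$ to $(Y_k)$
is orthogonal.
\end{proof}

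\section{Proof of Theorem \ref{main}}

We need three lemmas. Let $\varphi$ be the function in \eqref{class} for a
$\theta$-regular vector in $\R^j$. Since $\varphi(0)=0$, $\nabla\varphi(0)=0$ and
$\nabla^2\varphi(0)=\mathbf I_j$, integrating \eqref{class} along a segment gives, for real
$h$ with $\|h\|\theta<1$,
\begin{equation}\label{taylor}
\|\nabla^2\varphi(h)-\mathbf I_j\|\le\theta\|h\|,\qquad
\|\nabla\varphi(h)-h\|\le\theta\|h\|^2,\qquad\varphi(h)\le\|h\|^2 .
\end{equation}

\begin{lemma}[Bernstein's inequality]\label{bern}
Let $b_k\in\R^d$ and $B,t>0$ satisfy $\sum_k\|b_k\|^2\le B$ and
$\tau^2t\max_k\|b_k\|^2\le B$. Then
\[
\Pr\Bigl\{\sum_k\ip{b_k}{\xi_k}>2\sqrt{Bt}\Bigr\}\le e^{-t},
\]
and the same holds with $Y_k$ in place of $\xi_k$.
\end{lemma}

\begin{proof}
If $I$ is the block of length two containing $k$, then $\xi_k=(u_I\pm v_I)/\sqrt2$. So
\eqref{taylor}, applied to $W_I$, gives $\E e^{\ip h{\xi_k}}\le e^{\|h\|^2}$ for
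$\|h\|\tau\le1$. This bound also holds for $Y_k$. Now use the exponential Chebyshev
inequality with parameter $\sqrt{t/B}$.
\end{proof}

\begin{lemma}\label{local}
Let $p$ be the continuous density of a $\theta$-regular vector in $\R^j$. For all
$h,w\in\R^j$ with $\|h\|\le r=(4\theta j)^{-1}$,
\[
(2\pi)^{j/2}\,e^{\ip hw-\varphi(h)}\,p(w)
=e^{-\|w-\nabla\varphi(h)\|^2/2}+O\bigl(\theta j\,(\|h\|+\sqrt j\,)\bigr).
\]
\end{lemma}

\begin{proof}
By Fourier inversion it is enough to show that
\begin{equation}\label{fourier}
(2\pi)^{-j/2}\int_{\R^j}\bigl|\widehat F_h(t)-e^{i\ip t{\nabla\varphi(h)}-\|t\|^2/2}\bigr|\,dt
=O\bigl(\theta j\|h\|+\theta j^{3/2}\bigr).
\end{equation}
Let $G$ be standard Gaussian in $\R^j$. By \eqref{smooth} and Markov's inequality, the
region $\|t\|>r$ contributes at most
$\theta j^{3/2}+\Pr\{\|G\|>r\}\le5\theta j^{3/2}$.

For $\|t\|\le r$, put
$R(t)=\varphi(h+it)-\varphi(h)-i\ip t{\nabla\varphi(h)}+\|t\|^2/2$. Taylor's formula on the
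segment from $h$ to $h+it$, with \eqref{class} and \eqref{taylor}, gives
\[
|R(t)|\le\tfrac12\theta\|h\|\|t\|^2+\tfrac16\theta\|t\|^3\le\frac{\|t\|^2}{6j}.
\]
Thus the integrand in \eqref{fourier} is
$e^{-\|t\|^2/2}|e^{R(t)}-1|\le|R(t)|\,e^{-\|t\|^2/(2\kappa^2)}$, where
$\kappa^{-2}=1-1/(3j)$. Since $\kappa^{2j}\le3/2$, this region contributes at most
\[
\kappa^j\,\theta\,\E\bigl(\|h\|\,\|\kappa G\|^2+\|\kappa G\|^3\bigr)
=O\bigl(\theta j\|h\|+\theta j^{3/2}\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{quantile}
Suppose that $W=(W',V)\in\R^{j-1}\times\R$ and (if $j>1$) $W'$ are $\theta$-regular. Let
$Z$ be the normal score of $V$, and let $\rho=\|W\|+\sqrt j$. There is a constant
$c_2\le1$ such that
\[
|V-Z|\le c\,\theta\sqrt j\,\rho^2\qquad\text{almost surely on the event }
\{\theta j\rho\le c_2\}.
\]
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the continuous densities of $W$ and $W'$, with $q=1$ if $j=1$. Write
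$\Psi=1-\Phi$. For almost every value $w=(x,y)$ of $W$, the value $z$ of $Z$ is determined
by
\begin{equation}\label{score}
\Psi(z)=\frac1{q(x)}\int_0^\infty p(x,y+t)\,dt .
\end{equation}
Fix such a $w$ with $\e:=\theta j\rho\le c_2$, where $c_2$ is sufficiently small. Note that
$\rho\ge1$ and $\theta\rho\le\e$. Lemma \ref{local} applies, with error $O(\e)$, to every
conjugation parameter in the ball $\mathcal B=\{a\in\R^j:\|a\|\le3\rho\}$.

\smallskip
\emph{The two saddle points.} Put $\Lambda(a)=\varphi(a)-\ip aw$. By \eqref{taylor}, its
Hessian on $\mathcal B$ is $\mathbf I_j+O(\theta\rho)$ in operator norm, so $\Lambda$ is
convex there. Also by \eqref{taylor}, $a\mapsto w+a-\nabla\varphi(a)$ is a contraction of
the ball $\|a\|\le2\rho$ into itself. Its fixed point $h$ satisfies $\nabla\varphi(h)=w$.
With $s=h_j$ we have
\begin{equation}\label{ys}
|s|\le2\rho,\qquad|y-s|\le4\theta\rho^2 .
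\end{equation}
Replacing $V$ by $-V$ changes the signs of $y$, $z$ and $s$, so we may assume that
$s\ge0$. The same contraction argument for $W'$ gives a point $g$ with $g_j=0$ and
$\|g\|\le2\rho$ at which the first $j-1$ partial derivatives of $\Lambda$ vanish. (For
$j=1$, take $g=0$.) This point minimizes $\Lambda$ on $\mathcal B\cap\{a_j=0\}$.

Since $\nabla\Lambda(h)=0$,
\begin{equation}\label{quad}
\Lambda(a)-\Lambda(h)=\tfrac12\|a-h\|^2\bigl(1+O(\theta\rho)\bigr),\qquad a\in\mathcal B .
\end{equation}
Now $\|g-h\|\ge s$, while $\Lambda(g)\le\Lambda(h-se_j)$. So \eqref{quad} gives
\begin{equation}\label{gap}
\Lambda(g)-\Lambda(h)=s^2/2+O(\theta\rho s^2).
\end{equation}

\smallskip
\emph{The conditional tail.} Lemma \ref{local} for $W'$, with parameter $g^{j-1}$, gives
\begin{equation}\label{den}
q(x)=(2\pi)^{-(j-1)/2}\exp\bigl(\Lambda(g)+O(\e)\bigr).
\end{equation}
This is trivially true for $j=1$. For $W$ we use the shifted parameter
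$a=h+e_j\in\mathcal B$. We have $\|\nabla\varphi(a)-w-e_j\|=O(\e)$, and
$\Lambda(a)=\Lambda(h)+\frac12+O(\e)$ by \eqref{quad}. The function $e^{-\|\cdot\|^2/2}$ is
$1$-Lipschitz, so Lemma \ref{local} at the point $w+te_j$ gives, uniformly in $t$,
\[
p(x,y+t)=(2\pi)^{-j/2}\,e^{\Lambda(a)}\,e^{-(s+1)t}\bigl(e^{-(t-1)^2/2}+O(\e)\bigr).
\]
Integrate over $t>0$. The main term yields
\[
\int_0^\infty e^{-(s+1)t-(t-1)^2/2}\,dt=\sqrt{2\pi}\,e^{(s^2-1)/2}\,\Psi(s).
\]
This integral is at least $c/(s+1)$, as one sees by restricting it to $[0,1]$. The error
term yields $O(\e)/(s+1)$. Hence
\begin{equation}\label{num}
\int_0^\infty p(x,y+t)\,dt
=(2\pi)^{-(j-1)/2}\,\Psi(s)\exp\bigl(\Lambda(h)+s^2/2+O(\e)\bigr).
\end{equation}
Put $H=-\log\Psi$. Substituting \eqref{den} and \eqref{num} in \eqref{score}, and using
\eqref{gap}, we obtain
\begin{equation}\label{ratio}
H(z)-H(s)=O(\e+\theta\rho s^2).
\end{equation}

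\smallskip
\emph{Inversion.} The derivative $H'(t)$ is continuous and exceeds $\max\{0,t\}$, so
$H'(t)\ge c(1+t)$ for all $t$. Consequently $H'\ge c(1+s)$ on $[s_0,\infty)$, where
$s_0=(s-1)/2$, and $H(s)-H(s_0)\ge c(1+s)^2$. The right side of \eqref{ratio} is
$O(\e(1+s)^2)$. For small $c_2$ this forces $z>s_0$. The mean value theorem then gives
\[
|z-s|\le\frac{c\,(\e+\theta\rho s^2)}{1+s}\le c\,(\e+\theta\rho^2).
\]
Together with \eqref{ys} and $\e\le\theta\sqrt j\,\rho^2$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the construction \eqref{coupling}. Since $e^2<10$, inequality \eqref{tail} is
trivial for $t<2(N+1)$. Fix $t\ge2(N+1)$ and put
\[
m=K\tau^2d^3t,\qquad K=(32/c_2)^2 .
\]
Call an index $I$ \emph{short} if $n_I\le m$, and \emph{long} otherwise. Fix
$k\in I_0$. Expanding the indicator of $\{1,\dots,k\}$ in the Haar basis, we get
\begin{equation}\label{expansion}
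\sum_{l=1}^k(X_l-Y_l)=\sum_I\gamma_I\,(v_I-z_I),\qquad\gamma_I=\sum_{l=1}^k\chi_I(l).
\end{equation}
Here $|\gamma_I|\le\sqrt{n_I}$, and $\gamma_I=0$ unless $I$ contains $k$.

\smallskip
\emph{Short indices.} They contribute $\sum_l\beta_l\xi_l-\sum_l\beta_lY_l$, where
$\beta=\sum_{I\text{ short}}\gamma_I\chi_I$. If no index is short, then $\beta=0$. If all
are, then $\beta$ is the indicator of $\{1,\dots,k\}$ and $k\le m$. Otherwise $\beta$ is this
indicator minus its averages over the largest short blocks, and so it vanishes outside one
such block. In every case $|\beta_l|\le1$ and $\sum_l\beta_l^2\le m$.

Apply Lemma \ref{bern} with $B=m\ge\tau^2t$ and $b_l=\pm\beta_le_i$, $1\le i\le d$. Outside an
event of probability at most $4d\,e^{-t}$, the contribution of the short indices has
maximum norm at most
\begin{equation}\label{short}
4\sqrt{mt}=4\sqrt K\,\tau d^{3/2}\,t .
\end{equation}

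\smallskip
\emph{Long indices.} Let $\mathcal C$ be the set of long indices containing $k$, and
suppose that it is not empty. It consists of $*$ and a chain of nested blocks descending
from $I_0$. It has at most $N+1$ elements, and $\sum_{I\in\mathcal C}n_I^{-1}\le2/m$.

Consider the vector $\mathbf v=(v_I)_{I\in\mathcal C}$, of dimension $D\le(N+1)d$. For a
unit vector $\mathbf a=(a_I)_{I\in\mathcal C}$,
\[
\ip{\mathbf a}{\mathbf v}=\sum_l\ip{b_l}{\xi_l},\qquad
b_l=\sum_{I\in\mathcal C}\chi_I(l)\,a_I .
\]
Orthonormality gives $\sum_l\|b_l\|^2=1$, and the Cauchy--Schwarz inequality gives
$\|b_l\|^2\le2/m$. Since $2\tau^2dt\le m$, Lemma \ref{bern} with $B=1$ and $dt$ in place of
$t$ shows that $\Pr\{\ip{\mathbf a}{\mathbf v}>2\sqrt{dt}\}\le e^{-dt}$.

The unit sphere of $\R^D$ has a $\frac12$-net of at most $5^D$ points (Vershynin 2018,
Corollary 4.2.13), and $\|\mathbf v\|$ is at most twice the maximum of
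$\ip{\mathbf a}{\mathbf v}$ over this net. As $e^t\ge5^{N+1}$, it follows that
\begin{equation}\label{net}
\Pr\{\|\mathbf v\|^2>16\,dt\}\le\bigl(5^{N+1}e^{-t}\bigr)^d\le5^{N+1}e^{-t}.
\end{equation}

If a block $J$ is a half of $I$, then $u_J=(u_I\pm v_I)/\sqrt2$, and so
$\|u_J\|^2\le\frac34\|u_I\|^2+\frac32\|v_I\|^2$. Sum this along the chain, starting from
$u_{I_0}=v_*$. With both sums taken over the blocks of $\mathcal C$, we get
$\sum\|u_I\|^2\le4\|v_*\|^2+6\sum\|v_I\|^2$. Hence
\begin{equation}\label{chain}
\sum_{I\in\mathcal C}\|W_I\|^2\le7\,\|\mathbf v\|^2 .
\end{equation}

Put $\rho_I=\|W_I\|+\sqrt{2d}$. Outside the event in \eqref{net},
\[
\sum_{I\in\mathcal C}\rho_I^2\le14\|\mathbf v\|^2+4d(N+1)\le256\,dt .
\]
In particular, for each $I\in\mathcal C$ and $j\le2d$,
\[
\theta_I\,j\,\rho_I\le\frac\tau{\sqrt m}\cdot2d\cdot16\sqrt{dt}=\frac{32}{\sqrt K}=c_2 .
\]
By \eqref{regular}, Lemma \ref{quantile} therefore applies to every coordinate of $v_I$. It
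gives $|v_I-z_I|\le c\,\tau n_I^{-1/2}\sqrt d\,\rho_I^2$. Thus the long indices contribute
to \eqref{expansion} at most
\begin{equation}\label{long}
\sum_{I\in\mathcal C}\sqrt{n_I}\,|v_I-z_I|
\le c\,\tau\sqrt d\sum_{I\in\mathcal C}\rho_I^2\le c\,\tau d^{3/2}\,t .
\end{equation}

\smallskip
\emph{Conclusion.} Add \eqref{short} and \eqref{long}, and take the union of the exceptional
events over the $2^N$ values of $k$. Its probability is at most
$2^N(4d+5^{N+1})\,e^{-t}\le10^{N+1}d\,e^{-t}$. This proves \eqref{tail}. The construction
does not depend on $t$, so the expectation in \eqref{moment} is at most
\[
1+\frac12\int_0^\infty e^{t/2}\,10^{N+1}d\,e^{-t}\,dt=1+10^{N+1}d\le d\,e^{5N}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{as}}

We use the usual blocking argument, as in GZ. Cut the sequence into consecutive groups of
lengths $2^{2^s}$, $s=1,2,\dots$, and apply Theorem \ref{main} to each group
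independently. Let $\Delta_s$ be the error within the $s$-th group. By \eqref{tail} with
$N=2^s$ and $t=4\cdot2^s$, and by the Borel--Cantelli lemma, almost surely
$\Delta_s\le4c_1\tau d^{3/2}\,2^s$ for all large $s$. If $n$ lies in the $s$-th group and
$s\ge2$, then $2^s\le2\log_2n$. Therefore
\[
\Delta(n)\le\Delta_1+\dots+\Delta_s\le M+16\,c_1\tau d^{3/2}\log_2n,
\]
where $M$ is an almost surely finite random variable not depending on $n$.\hfill$\square$

\section*{References}
\begin{enumerate}

\item Barndorff-Nielsen, O. and Cox, D. R. (1979). Edgeworth and saddle-point
approximations with statistical applications, {\it J. Roy. Statist. Soc. Ser. B},
{\bf 41}, 279--312.

\item Bhattacharjee, C. and Goldstein, L. (2016). On strong embeddings by Stein's method,
{\it Electron. J. Probab.}, {\bf 21}, paper 15.

\item Chatterjee, S. (2012). A new approach to strong embeddings,
{\it Probab. Theory Related Fields}, {\bf 152}, 231--264.

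\item Einmahl, U. (1989). Extensions of results of Koml\'os, Major and Tusn\'ady to the
multivariate case, {\it J. Multivar. Anal.}, {\bf 28}, 20--68.

\item G\"otze, F. and Zaitsev, A. Yu. (2001). Multidimensional Hungarian construction for
vectors with almost Gaussian smooth distributions, In: {\it Asymptotic Methods in
Probability and Statistics with Applications}, Boston: Birkh\"auser. Numbered references
are to arXiv:1402.1420.

\item Koml\'os, J., Major, P. and Tusn\'ady, G. (1975--76). An approximation of partial
sums of independent RV's and the sample DF. I; II, {\it Z. Wahrscheinlichkeitstheor. verw.
Geb.}, {\bf 32}, 111--131; {\bf 34}, 33--58.

\item Krishnapur, M. (2020). One idea and two proofs of the KMT theorems,
arXiv:2008.03287.

\item Mason, D. M. and Zhou, H. H. (2012). Quantile coupling inequalities and their
applications, {\it Probab. Surveys}, {\bf 9}, 439--479.

\item Massart, P. (1989). Strong approximation for multivariate empirical and related
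processes, via KMT constructions, {\it Ann. Probab.}, {\bf 17}, 266--291.

\item Rosenblatt, M. (1952). Remarks on a multivariate transformation,
{\it Ann. Math. Statist.}, {\bf 23}, 470--472.

\item Sakhanenko, A. I. (1984). Rate of convergence in the invariance principle for
variables with exponential moments that are not identically distributed,
{\it Trudy Inst. Mat. SO AN SSSR}, {\bf 3}, 4--49 (in Russian).

\item Skovgaard, I. M. (1987). Saddlepoint expansions for conditional distributions,
{\it J. Appl. Probab.}, {\bf 24}, 875--887.

\item Vershynin, R. (2018). {\it High-Dimensional Probability}, Cambridge: Cambridge
University Press.

\item Zaitsev, A. Yu. (1986). Estimates of the L\'evy--Prokhorov distance in the
multivariate central limit theorem for random variables with finite exponential moments,
{\it Theor. Probab. Appl.}, {\bf 31}, 203--220.

\item Zaitsev, A. Yu. (1995). Multidimensional version of the results of Koml\'os, Major
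and Tusn\'ady for vectors with finite exponential moments, {\it Preprint 95-055 SFB 343},
Universit\"at Bielefeld.

\item Zaitsev, A. Yu. (1996). Estimates for the quantiles of smooth conditional
distributions and the multidimensional invariance principle, {\it Siberian Math. J.},
{\bf 37}, 706--729.

\item Zaitsev, A. Yu. (1998). Multidimensional version of the results of Koml\'os, Major
and Tusn\'ady for vectors with finite exponential moments, {\it ESAIM: Probab. Statist.},
{\bf 2}, 41--108.

\item Zaitsev, A. Yu. (2025). Estimates of transport distance in the central limit
theorem, arXiv:2511.02033.

\end{enumerate}

\end{document}
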